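\documentclass[aps,prb,twocolumn,amsmath,amssymb,10pt]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ath}{artanh}

\begin{document}

\title{Inverse transitions in frustrated ferromagnets: the exact mean field boundary and the entropy of domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the inverse symmetry breaking transition of frustrated ferromagnets by minimizing the mean field free energy over all periodic profiles, with no stripe or bubble ansatz. From an exact variational formula for the boundary of the uniform phase we prove, for general interactions, that the ratio of the critical field to the magnetization never decreases with temperature. Sharp walls never produce an inverse transition. In contrast, every coarse-grained model with Ising entropy and a modulated phase has one, including a case reported to be non-reentrant. On the square lattice we prove the inverse transition of the dipolar frustrated Ising model for all exchange to dipolar ratios $\delta\ge3$ and $\delta\le1$. For large $\delta$ the critical field rises above its zero temperature value by a factor at least of order $\delta^{-2}e^{\delta/2}$. We also prove that the transition to the uniform phase is continuous along the whole critical line of the dipolar models, as conjectured from numerical work.
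\end{abstract}

\maketitle

\section{Introduction}

When an ultrathin Fe/Cu(001) film is cooled in a small perpendicular field, it first develops a pattern of domains and then becomes uniformly magnetized again~\cite{Sa1,Sa2}. The second step restores a broken symmetry and is known as inverse symmetry breaking (ISB). It was anticipated on phenomenological grounds~\cite{Ab}, related to a scaling hypothesis~\cite{Po}, and found in a Landau-Ginzburg model~\cite{Ca}.

A microscopic explanation was proposed by Velasque, Stariolo and Billoni~\cite{VSB}. They minimized numerically the mean field free energy of the dipolar frustrated Ising model (DFIM) over stripe profiles, at the coupling $\delta=6$. ISB appeared with extended domain walls and disappeared with sharp ones, and their data pointed to a continuous transition. Mendoza-Coto et al.~\cite{MC16} included bubbles in a coarse-grained model. They reported ISB for some parameters and its absence for others, and gave further numerical evidence of continuity. Later, Mendoza-Coto, Nicolao and D\'iaz-M\'endez~\cite{MC19} found reentrance for several families of interactions. Assuming a single-mode transition, they derived an asymptotic law according to which it becomes exponentially small when the uniform state is costly. All these phase diagrams compare a few prescribed patterns, and the results can depend on the patterns and the number of modes retained~\cite{MC16}.

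In this work we treat the unrestricted mean field problem analytically. Our starting point is a monotonicity law for the critical line which singles out the contribution of the walls. We use it to prove that ISB occurs in \emph{every} coarse-grained model with a modulated phase, and in the DFIM for all $\delta\ge3$. We show that sharp walls exclude ISB for any interaction and any pattern. We also show that the asymptotic law of Ref.~\onlinecite{MC19} underestimates the reentrance of the coarse-grained dipolar model by an exponentially large factor. Finally, we prove the continuity conjectured in Refs.~\onlinecite{VSB,MC16}.

The models are defined in Section~\ref{mf}. The critical line is obtained in \ref{line}, and sharp walls are considered in \ref{sharp}. Sections~\ref{cg} and \ref{lat} contain the proofs of ISB in the continuum and on the lattice, and \ref{cont} deals with the order of the transition. Section~\ref{conc} summarizes the results and their limits.

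\section{Model and Mean Field solutions}
\label{mf}

We set $k_B=1$ and take $H>0$. A profile is a function $\phi(x)\in[-1,1]$, periodic with respect to an arbitrary lattice of periods, and $\av{\cdot}$ is the spatial average. The free energy density is
\beq
f[\phi]=-\tfrac12\av{\phi J\phi}-H\av{\phi}+T\av{I(\phi)},
\label{f}
\eeq
where $\av{\phi J\phi}=\sum_k\hat J(k)|\phi_k|^2$ and
\beq
I(x)=\sum_\pm\frac{1\pm x}{2}\ln(1\pm x)=\sum_{n\ge1}\frac{x^{2n}}{2n(2n-1)}.
\label{I}
\eeq
With $J_0=\hat J(0)$ and $J_*=\max\hat J$, we assume throughout that a modulation is favored,
\beq
J_*>\max(J_0,0).
\label{frus}
\eeq
The letters $c,C$ denote positive constants which may change from line to line and never depend on the profile. We consider two classes of models.

\subsubsection{Lattice models}

Here $x\in\mathbb Z^d$ and the couplings $J(x-y)$ are even and summable. The DFIM has $d=2$, $J(0)=0$ and
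\beq
J(z)=\begin{cases}\delta-1,&|z|=1,\\ -|z|^{-3},&|z|>1.\end{cases}
\eeq
In this case $\hat J(k)-2\pi|k|$ is smooth in a neighborhood of the Brillouin zone. This standard fact follows by smoothing $|x|^{-3}$ inside the unit disk and applying Poisson summation. The cusp gives $J_*>J_0$. Since $\hat J$ has zero mean, Eq.~(\ref{frus}) holds for every $\delta$.

\subsubsection{Coarse-grained models}

Here $x\in\mathbb R^d$ and profiles are smooth. The spectrum $\hat J$ is even, continuous and polynomially bounded, with $\hat J(k)\le C-c|k|^2$. This includes the quadratic, quartic and screened Coulomb spectra of Ref.~\onlinecite{MC19}. Dipolar films correspond to the quadratic model~\cite{MC16} in $d=2$,
\beq
\hat J(k)=1-a(|k|-1)^2,\qquad a>0.
\label{quad}
\eeq

\subsubsection{Uniform solution}

The best constant profile $m$ is the positive solution of
\beq
Th=H+J_0m,\qquad h\equiv\ath m.
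\label{unif}
\eeq
We call $(T,H)$ \emph{modulated} if some profile has $f[\phi]<f[m]$, and \emph{uniform} otherwise. ISB means that at some fixed $H$ the system is uniform at all sufficiently low $T$ and modulated at a higher $T$.

Writing $u=m-\phi$, the linear terms cancel by Eq.~(\ref{unif}) and
\beq
f[\phi]-f[m]=T\av{D(\phi|m)}-\tfrac12\av{uJu}.
\label{exc}
\eeq
Here $D(\phi|m)=I(\phi)-I(m)+hu$ is the relative entropy of two Ising spins with means $\phi$ and $m$. It is jointly convex, and $D\ge u^2/2$.

At $T=0$ the saturated state $\phi=1$ is a ground state precisely when $H\ge H_c(0)$, where
\beq
H_c(0)=\kappa-J_0,\qquad
\kappa=\sup_{0\le u\le2}\frac{\av{uJu}}{2\av{u}}.
\label{kappa}
\eeq
Constant $u$ show that $\kappa\ge\max(J_0,0)$. In such quotients we may also use compactly supported $u$, by repeating them with a period that tends to infinity.

\section{Results}

\subsection{The critical line}
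\label{line}

For $|v|\le1/m$ define
\begin{align}
G_m(v)&=\frac{D(mv|m)}{mh}=1-v-\Gamma_m(v),\label{G}\\
\Gamma_m(v)&=\int_{|v|}^1\frac{\ath(my)}{\ath m}\,dy,\label{Gam}
\end{align}
and, with the supremum over all profiles $\phi=mv$ other than $m$,
\beq
Q(m)=\sup_v\frac{\av{(1-v)J(1-v)}}{2\av{G_m(v)}}.
\label{Q}
\eeq

\emph{The modulated region is exactly $T<T_c=J_*$, $H<H_c(T)$, where $H_c$ is continuous on $[0,T_c]$ and is given by}
\beq
T=\frac mh\,Q(m),\qquad H_c=m\,[Q(m)-J_0].
\label{param}
\eeq
\emph{As $T$ grows from $0$ to $T_c$, $m$ decreases from $1$ to $0$, while $H_c/m$ is nondecreasing and goes from $H_c(0)$ to $J_*-J_0$.}

By Eq.~(\ref{exc}), a state is modulated if and only if $T<T_*(m)$, where
\beq
T_*(m)=\sup_u\frac{\av{uJu}}{2\av{D(m-u|m)}}=\frac mh\,Q(m).
\label{Tstar}
\eeq
Variational constants of a similar kind have been used for the uniform state of phase field crystal and Ohta-Kawasaki functionals~\cite{IZ}. What we need is the dependence on $m$, which we obtain in three steps.

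First, $Q$ is nonincreasing. The series of $\ath x$ has nonnegative coefficients, so $\ln\ath(e^t)$ is convex in $t$. Hence the integrand in Eq.~(\ref{Gam}) decreases with $m$ for $y<1$ and increases with $m$ for $y>1$. In both cases $G_m(v)$ is nondecreasing in $m$. The allowed range of $v$ also shrinks as $m$ grows. This proves the claim, and shows that $T_*$ is strictly decreasing.

Second, $T_*$ is continuous. For $m<m'$ put $\lambda=(1-m')/(1-m)$. The pair $(m'-\lambda u,m')$ is a convex combination of $(m-u,m)$ and $(1,1)$ with weights $\lambda$ and $1-\lambda$. Thus $D(m'-\lambda u|m')\le\lambda D(m-u|m)$, and $\lambda T_*(m)\le T_*(m')\le T_*(m)$. Plane waves of small amplitude and the bound $D\ge u^2/2$ give moreover
\beq
(1-m^2)J_*\le T_*(m)\le J_*.
\label{spin}
\eeq
Therefore $T_*$ and $Q$ tend to $J_*$ as $m\to0$.

Third, $Q\to\kappa$ as $m\to1$. For $|v|\le1$ we have $G_m(v)\le1-v$, so $Q\ge\kappa$. For the converse, fix $\epsilon>0$. There is a bounded operator $J'\ge J$ such that $\av{wJ'w}\le2(\kappa+\epsilon)\av{w}$ for all measurable periodic $w$ with $0\le w\le2$. On the lattice take $J'=J$. In the continuum take $\hat J'=\hat Je^{-\ell^2k^2}+\epsilon$ with $\ell$ small. Then $J'\ge J$ because $\{\hat J>0\}$ is bounded, and the inequality follows by applying Eq.~(\ref{kappa}) to a Gaussian average of $w$.

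Now split $u=u_1+u_2$, where $u_1$ is the part of $u$ on the set $\{u>h^{-2}\}$. On this set, convexity and $\ath(m-y)\le\frac12\ln(2/y)$ give
\beq
\frac Du\ge h^2\!\int_0^{h^{-2}}\!\![h-\ath(m-y)]\,dy\ge h-C\ln h.
\eeq
On the complement, for large $h$, $I''\ge h^2/4$ between $\phi$ and $m$, so $D\ge h^2u^2/8$. Hence
\beq
\av{u_1}\le\frac{\av{D}}{h-C\ln h},\qquad \av{u_2^2}\le\frac{8\av{D}}{h^2}.
\eeq
Using $\av{u_1^2}\le2\av{u_1}$ and the Cauchy-Schwarz inequality,
\beq
\tfrac12\av{uJu}\le(\kappa+\epsilon)\av{u_1}+C_\epsilon h^{-3/2}\av{D}.
\eeq
Thus $\limsup_{m\to1}Q\le\kappa+\epsilon$, as required.

It follows that $T_*$ maps $(0,1)$ bijectively onto $(0,J_*)$. At fixed $T$ the solution of Eq.~(\ref{unif}) increases with $H$, so the condition $T<T_*(m)$ becomes $H<H_c(T)$. This completes the proof.

In particular, ISB is equivalent to $R>0$, where $R=1-H_c(0)/\max_TH_c(T)$ is the reentrance parameter of Ref.~\onlinecite{MC19}. We can also write
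\beq
H_c(T)-H_c(0)=m(Q-\kappa)-(1-m)H_c(0).
\label{bal}
\eeq
The last term is the loss of bulk magnetization. The first is a gain that never has the wrong sign. It arises only from points with $|\phi|\ne m$, because $G_m(\pm1)$ does not depend on $m$. This is an exact form of the wall mechanism proposed in Ref.~\onlinecite{VSB}.

\subsection{Sharp walls}
\label{sharp}

Consider lattice profiles $\mu s(x)$, with a variational amplitude $\mu\in[0,1]$ and any periodic pattern $s=\pm1$. For stripes this is the sharp-wall model of Ref.~\onlinecite{VSB}.

\emph{If a sharp-wall profile has a lower free energy than the uniform state at $(T,H)$, then one with the same pattern does so at $(T',H)$ for every $T'<T$. Sharp walls therefore never give ISB.}

The difference
\beq
\Delta(\mu)=f[\mu s]-f[\mu]=H\mu\av{1-s}-\tfrac12\mu^2(\av{sJs}-J_0)
\eeq
does not depend on $T$. If $f_T[\mu s]<f_T[m]$, then $\Delta(\mu)<0$. Since the linear coefficient is nonnegative, $\Delta$ is also negative at all larger amplitudes. Let $m'$ be the uniform solution at $T'$. If $m'\ge\mu$, then $f_{T'}[m's]<f_{T'}[m']$. If $m'<\mu$, then
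\begin{align}
f_{T'}[\mu s]&=f_T[\mu s]-(T-T')I(\mu)\nonumber\\
&<f_T[m']-(T-T')I(m')=f_{T'}[m'].
\end{align}
This proves the statement in both cases.

\subsection{Coarse-grained models}
\label{cg}

\emph{Every coarse-grained model satisfying Eq.~(\ref{frus}) has an inverse transition.}

There are three cases. If $\kappa=J_0$, then $H_c(0)=0$. Near $T_c$ we have $H_c>0$, because $H_c/m\to J_*-J_0$. Hence $R=1$.

If $\kappa=0$, then $J_0\le0$. On the critical line Eq.~(\ref{spin}) gives $1-m\le T/J_*$, so that
\beq
H_c(T)=Th+|J_0|m\ge H_c(0)+\frac T2\ln\frac{J_*}{T}-\frac{|J_0|}{J_*}T.
\label{TlnT}
\eeq
This exceeds $H_c(0)$ at low $T$. It is the spinodal estimate of Ref.~\onlinecite{MC19}, used here as a lower bound, and it holds on the lattice too.

The main case is $\kappa>\max(J_0,0)$, for which we prove that, at low $T$,
\beq
H_c(T)\ge H_c(0)+cT.
\label{lin}
\eeq
Choose $\max(J_0,0)<\kappa''<\kappa'<\kappa$. We claim that every $0\le u\le2$ with $\av{uJu}\ge2\kappa'\av{u}$ satisfies
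\beq
\av{u(2-u)}\ge c\av{u}.
\label{claim}
\eeq
In words, the walls occupy a finite fraction of any nearly optimal droplet.

From $\hat J\le C-c|k|^2$ and $\av{u^2}\le2\av{u}$ we get $\av{|\nabla u|^2}\le C\av{u}$. Choose $k_1>0$ with $\hat J(k)\le\kappa''$ for $|k|\le k_1$. Then
\beq
2\kappa'\av{u}\le2\kappa''\av{u}+J_*\sum_{|k|>k_1}|u_k|^2,
\eeq
so the last sum is at least $c\av{u}$. For $|k|>k_1$, the average of $1-\cos k\cdot z$ over $|z|\le1/k_1$ is bounded below. Hence, for some such $z$,
\beq
\av{[u(\cdot+z)-u]^2}\ge c\av{u}.
\eeq
Following the Modica-Mortola method~\cite{Mo}, let $\Phi'(y)=\sqrt{y(2-y)}$. On $[0,2]$ one has $|\Phi(y)-\Phi(y')|\ge c|y-y'|^{3/2}\ge c|y-y'|^2$. Therefore
\beq
c\av{u}\le\av{|\nabla\Phi(u)|}\le\av{|\nabla u|^2}^{1/2}\av{u(2-u)}^{1/2},
\eeq
which gives Eq.~(\ref{claim}).

Now insert $v=1-u$ in Eq.~(\ref{Q}), with $u$ running through a maximizing sequence for $\kappa$. Since $\Gamma_m(v)\ge mu(2-u)/2h$, we find $Q\ge\kappa+c/h$ for $m\ge1/2$. By Eq.~(\ref{param}), $\kappa/2T\le h\le J_*/T$ in this range. Thus $Q-\kappa\ge cT$, whereas $1-m\le2e^{-\kappa/T}$. Equation~(\ref{bal}) yields Eq.~(\ref{lin}).

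The result applies to the model (\ref{quad}) with $a=4$, reported as non-reentrant in Ref.~\onlinecite{MC16}. For large $a$, Ref.~\onlinecite{MC19} predicts $R\simeq2e^{-a}/a$. The exponent in this law is not correct.

\emph{There is a constant $\theta>1$ such that the quadratic model has $R\ge c\,e^{-a/\theta}/a$ for all large $a$.}

We first show that $\kappa=0$, by a comparison of the type used in linear programming bounds~\cite{CE}. Let $B(k)$ be the average of $e^{ik\cdot z}$ over the circle $|z|=3$. It is a Bessel function with $|B|\le1$, negative at $|k|=1$. Choose $\lambda,\epsilon>0$ such that $\lambda B\le-1$ for $||k|-1|\le\epsilon$. If $a\ge(1+\lambda)/\epsilon^2$, then $\hat J\le-\lambda B$ everywhere. The form with spectrum $B$ is nonnegative on $u\ge0$. Hence $\kappa=0$ and $H_c(0)=a-1$.

Next take $w=\sum_{j=1}^3\cos k_j\cdot x$, with unit vectors $k_j$ of zero sum. Then $\av{w}=0$ and $\av{w^2}=\av{w^3}=3/2$. With $\rho=1-m$ and $u=\epsilon\rho w$, for a new small $\epsilon$,
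\begin{align}
\tfrac12\av{uJu}&=\tfrac34\epsilon^2\rho^2,\nonumber\\
\av{D}&=\tfrac38\epsilon^2\rho\,[1-\epsilon/3+O(\epsilon^2)+O(\rho)].
\end{align}
Fixing $\epsilon$, we obtain $T_*(m)\ge2\theta\rho$ for small $\rho$, with $\theta>1$ independent of $a$. On the critical line, therefore,
\beq
H_c-H_c(0)\ge\rho\,[\theta\ln(1/\rho)-(a-1)].
\eeq
The choice $\ln(1/\rho)=1+(a-1)/\theta$ gives the stated bound.

\subsection{The dipolar frustrated Ising model}
\label{lat}

On a lattice the walls can freeze completely, so Eq.~(\ref{claim}) is not available. The gain in Eq.~(\ref{bal}) may then be exponentially small, like the loss, and the two exponents must be compared.

\emph{For every $\delta\ge3$ and every $\delta\le1$, the DFIM has $H_c(T)>H_c(0)$ at all sufficiently low $T>0$. For large $\delta$ this holds on the whole interval $0<T<T_c-C/\delta$, and}
\beq
\frac{\max_TH_c(T)}{H_c(0)}\ge c\,\delta^{-2}e^{\delta/2},
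\label{ratio}
\eeq
\emph{with $c$ and $C$ independent of $\delta$.}

For $\delta\le1$ no coupling is positive. Then $\kappa=0$ and Eq.~(\ref{TlnT}) applies. The rest of the proof takes four steps.

\subsubsection{Soft sites}

This step holds for any lattice model with $\kappa>0$. For a periodic set $A$ of reversed spins, let $s=1-2\cdot1_A$, $g=J1_A$ and $\kappa_A=\av{1_Ag}/\av{1_A}$. At $T=0$ and $H=H_c(0)$, the local field along the spin at $x$ is
\beq
b(x)=s(x)[\kappa-2g(x)].
\eeq
Its value in the saturated state is $\kappa$. Fix $0<\alpha<1$ and call a site \emph{soft} if $b(x)\le\alpha\kappa$.

Suppose that there are sets $A$ with $\kappa_A\to\kappa$, each having a periodic set $S$ of soft sites with $\av{1_S}\ge p\av{1_A}$, where $0<p\le1$. We show that
\beq
Q(m)-\kappa\ge c\,p\,\kappa\,h^{-1}e^{-2\alpha h}\qquad(h\ge h_0).
\label{soft}
\eeq
Here $c$ and $h_0$ depend only on $\alpha$ and on an upper bound for $\|J\|/\kappa$, with $\|J\|=\max|\hat J|$.

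Take $v=s(1-t1_S)$, so that $u=1-v=2\cdot1_A+ts1_S$. Expanding,
\begin{align}
\tfrac12\av{uJu}-\kappa\av{G_m}\ge{}&-2(\kappa-\kappa_A)\av{1_A}\nonumber\\
&\hspace{-1.6cm}+\av{1_S[\kappa\Gamma_m(1-t)-tb-\tfrac12\|J\|t^2]}.
\end{align}
Choose $t$ from $m(1-t)=\tanh(\alpha h+1)$. For large $h$, $t$ lies between two constant multiples of $e^{-2\alpha h}$. By Eq.~(\ref{Gam}), $\Gamma_m(1-t)\ge t(\alpha+1/h)$. The square bracket is thus at least $\kappa t/2h$ for $h\ge h_0$. Also $\av{G_m}\le2\av{1_A}+t\av{1_S}\le3\av{1_S}/p$. Letting $\kappa_A\to\kappa$ proves Eq.~(\ref{soft}).

Since $1-m\le2e^{-2h}$ and $\alpha<1$, Eqs.~(\ref{bal}) and (\ref{soft}) imply $H_c(T)>H_c(0)$ at low $T$. It remains to find the soft sites.

\subsubsection{Density of walls}

In the DFIM, $\sup_A\kappa_A=\kappa$. To see this, regard $u$ as having a very large period, and round its values in one cell independently to $0$ or $2$ without changing their means. As $J(0)=0$, the expectation of $\av{uJu}$ changes only through the coupling of a site to its distant images, which tends to zero.

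Let $P$ be the density of boundary bonds, which join $A$ to its complement, and let $P_1,P_2$ be the densities in the two directions. Then
\beq
(\kappa_A-J_0)\av{1_A}=-\delta P+\sum_{z\ne0}\frac{\av{1_A\,1_{A^c}(\cdot+z)}}{|z|^3}.
\label{cut}
\eeq
In this step the constants do not depend on $\delta\ge3$. We use $\sum_{0<|z|\le\ell}|z_1||z|^{-3}=4\ln\ell+O(1)$.

For a square of side $L$, Eq.~(\ref{cut}) gives $H_c(0)\ge(4/L)(2\ln L-C-\delta)$. For a general set, the numerator in Eq.~(\ref{cut}) is at most $\av{1_A}$, and also at most $(|z_1|P_1+|z_2|P_2)/2$. Splitting the sum at $|z|=\ell\ge1$,
\beq
\kappa_A-J_0\le(2\ln\ell+C-\delta)\frac{P}{\av{1_A}}+\frac C\ell.
\label{log}
\eeq
This is a lattice version of a known logarithmic estimate~\cite{KMN}. Optimizing over $L$ and $\ell$ recovers the familiar scale of the domains~\cite{Mac},
\beq
c\,e^{-\delta/2}\le H_c(0)\le C\,e^{-\delta/2}.
\label{H0}
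\eeq
Now take $\ell=1+4C/H_c(0)$ in Eq.~(\ref{log}), with the constant $C$ of that equation. By Eq.~(\ref{H0}) the parenthesis is bounded above. Every set with $\kappa_A-J_0\ge H_c(0)/2$ therefore satisfies
\beq
P\ge c\,H_c(0)\av{1_A}.
\label{P}
\eeq

\subsubsection{Every wall has soft sites}

Let $\gamma=\delta-1\ge2$ and write $g=\gamma n-\psi$. Here $n(x)$ counts the nearest neighbors of $x$ in $A$, and $\psi=K*1_A$, with $K(z)=|z|^{-3}$ for $|z|>1$ and $K(z)=0$ otherwise. For an isolated stripe of width two, the values of $\psi$ on the stripe and next to it are
\begin{align}
\sigma_1&=2\sum_{j\ge2}j^{-3}+2\sum_{j\ge1}(1+j^2)^{-3/2}<1.44,\nonumber\\
\sigma_2&=2\sum_{j\ge1}(1+j^2)^{-3/2}+\sum_{j\in\mathbb Z}(4+j^2)^{-3/2}<1.53.
\end{align}
Widely spaced stripes of this kind show that $\kappa\ge3\gamma-\sigma_1$.

Define $\alpha$ by $\alpha\kappa=\kappa-1/10$. A site that is not soft then has $g>\kappa-1/20$ if it is in $A$, and $g<1/20$ if it is not.

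Consider a boundary bond with $x\in A$ and $y\notin A$, neither of them soft. At $x$ we have
\beq
0\le\psi(x)<\sigma_1+\tfrac1{20}-[3-n(x)]\gamma.
\eeq
This forces $n(x)=3$ and $\psi(x)<\sigma_1+1/20$. Next,
\begin{align}
\psi(y)-\psi(x)&\le\sum_z[K(z-y)-K(z-x)]_+\nonumber\\
&=\sqrt2+\tfrac14+2[\zeta(3)-1]<2.07.
\end{align}
The three other neighbors of $x$ contribute $2\cdot2^{-3/2}+1/8$ to this sum. The remaining positive terms telescope along the rows parallel to the bond. It follows that $\gamma n(y)<\psi(y)+1/20<4$, so $n(y)=1$.

The conditions $n(x)=3$ and $n(y)=1$ mean that the wall continues straight on both sides of the bond, and that the site behind $x$ belongs to $A$.

Choose coordinates with $x=(0,0)$ and $y=(0,1)$. Suppose that the box $|z_1|\le\ell_0$, $|z_2|\le1$ contains no soft site. By induction, $A$ contains the two rows $z_2=0,-1$ of the box. These contribute at least $\sigma_1-C\ell_0^{-2}$ to $\psi(x)$. The rest of $A$ thus contributes at most $1/20+C\ell_0^{-2}$. For the sites $z$ in this remainder, $|z-x|>1$ and $K(z-y)\le8K(z-x)$. Hence
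\beq
g(y)\ge\gamma-\sigma_2-\tfrac8{20}-C\ell_0^{-2}>0.07-C\ell_0^{-2}.
\eeq
For a large enough fixed $\ell_0$ this exceeds $1/20$, so $y$ is soft, a contradiction.

Every boundary bond is therefore within a fixed distance of a soft site, and the density of soft sites is at least $cP$. By Eq.~(\ref{P}), the hypothesis of Eq.~(\ref{soft}) holds. This proves ISB for all $\delta\ge3$.

\subsubsection{Large $\delta$}

The constants are again independent of $\delta$. We have $\kappa\ge J_0=4\delta-C$ and $\|J\|\le4\delta+C$. A site of $A$ on a boundary bond has $g\le3\gamma$, so $b\le2\delta+C\le3\kappa/5$. These sites have density at least $P/4$. We can thus use Eq.~(\ref{soft}) with $\alpha=3/5$ and $p=cH_c(0)$. For $h\ge h_0$,
\beq
\frac{H_c(T)}{H_c(0)}\ge m\left[1+c\,\delta\,h^{-1}e^{-6h/5}\right].
\eeq
As $m\ge1-2e^{-2h}$, the right side exceeds one for all $h\ge h_0$ once $\delta$ is large.

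For $h\le h_0$, the monotonicity of $H_c/m$ gives $H_c(T)\ge c\,\delta\,mH_c(0)$. Thus $H_c(T)>H_c(0)$ whenever $m>C/\delta$. By Eq.~(\ref{spin}), this covers all $T<T_c-C/\delta$.

Finally, $\hat J(k)\ge J_0+2\pi|k|-(\delta+C)|k|^2$ implies $J_*-J_0\ge c/\delta$. Equations~(\ref{param}) and (\ref{spin}) give
\beq
H_c\ge m\,(c/\delta-C\delta m^2).
\eeq
Taking $m$ to be a small multiple of $1/\delta$, we get $\max H_c\ge c\,\delta^{-2}$. Together with Eq.~(\ref{H0}) this proves Eq.~(\ref{ratio}).

\subsection{Continuity of the transition}
\label{cont}

We now consider the DFIM with any $\delta$, or the quadratic model with any $a$. Fix a point $(T,H_c(T))$ with $0<T<T_c$ and let $m$ be its uniform solution. The constants may depend on this point.

\emph{Let $\phi$ be any profile whose free energy is at most that of the uniform state at $(T',H')$, where $\varepsilon=|T'-T|+|H'-H_c(T)|$ is small. Then}
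\beq
\av{(\phi-m)^2}\le C\,[\ln(1/\varepsilon)]^{-1/2}.
\label{amp}
\eeq
\emph{Neither the magnetization nor the amplitude of the modulation can jump on the critical line.}

Evaluate all free energies at the fixed point, and write $H=H_c(T)$. There $m$ is a global minimizer. Since $|\phi|\le1$ and $0\le I\le1$, the excess $\omega=f[\phi]-f[m]$ lies in $[0,2\varepsilon]$.

We first bound $\av{u}$, with $u=m-\phi$. The idea of inserting a large island of one phase in the other is taken from the arguments against phase coexistence of Spivak and Kivelson~\cite{SK} and of Biskup, Chayes and Kivelson~\cite{BCK}. In both models $\hat J$ is locally the sum of a convex and a smooth function, and
\begin{align}
\hat J(k+q)+\hat J(k-q)-2\hat J(k)&\ge-C|q|^2,\nonumber\\
\hat J(q)-J_0&\ge c|q|-C|q|^2.
\label{cusp}
\end{align}
On the lattice $q$ runs over the Brillouin zone.

Let $\chi$ be the indicator of a square of side $L$. In the continuum, smooth each of its two factors over a unit length. The even weight $W(q)=|\hat\chi(q)|^2/(2\pi)^2$ satisfies, for large $L$,
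\begin{gather}
\int W=L^2-O(L),\qquad\int|q|^2W\le CL,\nonumber\\
\int|q|\,W\ge cL\ln L.
\end{gather}
The last bound comes from the factor $\sin^2(Lq_1/2)/q_1^2$ in $W$.

Since $T=T_*(m)$, Eq.~(\ref{Tstar}) applies to each of the functions $\chi(x)u(x+y)$. Convexity gives $D(m-\chi u|m)\le\chi D(m-u|m)$. Averaging over $y$, we find
\begin{align}
TL^2\av{D}&\ge\frac12\sum_k|u_k|^2\int\hat J(k+q)W(q)\,dq\nonumber\\
&\ge\tfrac12\av{uJu}\int W-CL+c\av{u}^2L\ln L.
\end{align}
Here the first line of Eq.~(\ref{cusp}) was used for $k\ne0$, and the second for $k=0$. As $D$ is bounded, it follows that $\av{u}^2\le C(1+L\omega)/\ln L$. With $L=\lceil1/\varepsilon\rceil$,
\beq
|\av{u}|\le C\,[\ln(1/\varepsilon)]^{-1/2}.
\label{mean}
\eeq

To control the amplitude we rescale the profile by a factor $\xi\in[1/2,1)$. One has
\beq
f[\xi\phi]-\xi^2f[\phi]=-H\xi(1-\xi)\av{\phi}-T\av{Y(\phi)},
\eeq
where
\beq
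Y(x)=\xi^2I(x)-I(\xi x)=\sum_{n\ge2}\frac{\xi^2-\xi^{2n}}{2n(2n-1)}\,x^{2n}.
\eeq
Subtract the same identity for the constant $m$. Using $f[\xi\phi]\ge f[m]$ and $f[\xi m]\le f[m]+C(1-\xi)^2$, we obtain
\beq
T[\av{Y(\phi)}-Y(m)]\le H(1-\xi)|\av{u}|+\omega+C(1-\xi)^2.
\eeq
All the terms of $Y$ are convex, $0\le Y'(m)\le C(1-\xi)$, and $\phi^4-m^4+4m^3u\ge2m^2u^2$. The left side is therefore at least $(1-\xi)[c\av{u^2}-C|\av{u}|]$. Taking $1-\xi=\sqrt\varepsilon$ gives
\beq
\av{u^2}\le C\,(|\av{u}|+\sqrt\varepsilon),
\eeq
and Eq.~(\ref{amp}) follows from Eq.~(\ref{mean}).

In these models, a jump found at the boundary of the uniform phase within a restricted family of patterns is thus an artifact of the restriction.

\section{Conclusions}
\label{conc}

The mean field critical field is the product of the bulk magnetization, which decreases with temperature, and a factor that never decreases, whatever the interaction or the domain pattern. This factor can grow only through deviations from a sharp-wall profile. In coarse-grained models it always produces an inverse transition. In the DFIM it does so for all $\delta\ge3$, because the local field somewhere near each wall is weaker than in the bulk, so the walls gain entropy first. The dipolar tail makes the entire boundary of the uniform phase a line of continuous transitions.

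Our arguments do not cover the inverse transition of the DFIM for $1<\delta<3$. They do not identify the optimal pattern or the exponent with which its period may diverge. They also concern mean field theory only. Fluctuations can remove a mean field reentrance, as happens near saturation in the nearest neighbor antiferromagnet on the square lattice~\cite{DKS}. A natural next step is to ask whether the monotonicity of $H_c/m$ survives in the presence of fluctuations, and whether it is obeyed by the measured phase diagrams of Fe/Cu(001) films.

\end{document}
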